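\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Db}{\overline D}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cY}{{\cal Y}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sres}{sres}
\DeclareMathOperator{\Str}{Str}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf Lax pair formulation of Toda chain and KdV\\[2mm]
hierarchies in N-extended superspace\\[2mm] for arbitrary N}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every even $N\ge4$, a family of Toda chain type hierarchies with $N$ supersymmetries is given a Lax pair formulation in $N$-extended superspace. The superfield constraints are off-shell, and all flows and supersymmetry transformations are local and polynomial. The lowest member is the $N=4$ Toda chain (KdV) hierarchy of Delduc and Sorin. The other members include its higher-order and matrix versions and hierarchies with $N=6,8,\dots$. A second family, of $n$-KdV type, is constructed for every even $N$. For $n=N/2+1$ it is Hamiltonian, with canonical Poisson brackets and local supercharges. For each even $N\ge6$, both families are shown to contain hierarchies that are not trivial supersymmetrizations of any system.
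\end{abstract}

\section{Introduction}

The $N=4$ KdV hierarchy \cite{di} received a Lax pair in $N=4$ superspace, together with superfield bases in which its flows are local, in the work of Delduc and Sorin \cite{ds}. They expressed the hope that their first-order operator could be replaced by one of higher order. Gribanov \cite{gr} later recovered the hierarchy from a lattice and proposed the study of a matrix version, again with $N=4$.

Much less is known for $N>4$. The superconformal algebras then have no central extension, so the usual construction of super KdV equations stops. There is an $N=8$ KdV equation based on a non-associative algebra \cite{crt}, and a proposal for arbitrary $N$ \cite{gat}, but we know of no proof of integrability for either. Hierarchies built on loop superalgebras have infinitely many odd symmetries \cite{mm,anp,ds2}, but these are nonlocal in general. Finally, one can let the fields of any equation depend on extra odd coordinates \cite{bb}; this trivial supersymmetrization only adds linear equations to the original ones. Apart from it, $N=4$ is to our knowledge the largest local supersymmetry established for a Lax hierarchy of this kind.

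We remove this bound. Section 2 constructs local hierarchies with any even $N\ge4$, any order $m\ge N-3$ and any matrix size $r$. Section 3 constructs $n$-KdV hierarchies with any even $N$ and gives a local Hamiltonian structure. Section 4 shows that the extensions are not trivial and discusses real forms. Section 5 identifies the case $(N,m,r)=(4,1,1)$ with the hierarchy of \cite{ds}, after which we name the first family.

Two ingredients are taken from earlier work. One is the $N=2$ Lax operator of Krivonos and Sorin \cite{ks}, in the form with a chiral and an antichiral dressing operator given by Delduc and Gallot \cite{dg}. The other is the action of constant operators on a dressing operator; see \cite{mm}, whose Lemma 4 shows that such a symmetry is local if it normalizes the whole negative part of the centralizer. The new step is to use a smaller subalgebra, which all the supercharges normalize, and to keep finitely many dressing coefficients as fields. The view of local fields as functions on a coset of the dressing group is in the spirit of \cite{ff}.

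\section{Lax pair formulation of the Toda chain hierarchies in N-extended superspace}

Fix integers $k,r\ge1$. The $N=2k+2$ superspace has one even coordinate $z$ and odd covariant derivatives with nonzero brackets
\begin{equation}
\{D_a,\Db^b\}=\delta_a^b\,\partial,\qquad a,b=0,1,\dots,k,
\label{alg}
\end{equation}
where $\partial f=f'=\partial f/\partial z$. We call a set of superfield constraints \emph{off-shell, with $F$ component fields}, if the superfields and their covariant derivatives generate a free differential polynomial superalgebra $\cA$ with $F$ generators. At zero odd coordinates these generators are arbitrary functions of $z$, and the $D_a,\Db^a$ give their supersymmetry transformations. A \emph{local flow} is a derivation of $\cA$ that commutes with $\partial$.

Let $\zeta^a$ and $\pi_a=\partial/\partial\zeta^a$, $a=1,\dots,k$, be the creation and annihilation operators on the Grassmann algebra $\Lambda[\zeta^1,\dots,\zeta^k]$. They are constant odd $2^k\times2^k$ supermatrices, and they anticommute with odd fields and odd derivations. Let $\Psi$ be the algebra of operators
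\begin{equation}
P=\sum_{j\le j_0}\ \sum_{I,J\subset\{1,\dots,k\}}u_{IJj}\,\zeta^I\pi_J\,\partial^j ,
\end{equation}
where the $u_{IJj}$ are $r\times r$ matrices of superfields. The splitting $\Psi=\Psi_+\oplus\Psi_-$, $P=P_++P_-$, separates $j\ge0$ from $j<0$. Covariant derivatives and flows act on the coefficients of operators.

Give the term $u\,\zeta^I\pi_J\partial^j$ the \emph{degree} $|J|+j$, and let $F_d$ consist of the operators whose terms all have degree at most $d$. Put
\begin{equation}
q_a=\pi_a,\qquad \bar q^{\,a}=-\zeta^a\partial,\qquad \Gamma=\pi_1+\zeta^1\partial ,
\end{equation}
so that $\{q_a,\bar q^{\,b}\}=-\delta_a^b\partial$ and $\Gamma^2=\partial$. If $q$ is any of the $q_a,\bar q^{\,a}$, then
\begin{equation}
F_dF_e\subset F_{d+e},\quad [q,F_d\}\subset F_d,\quad
\Gamma F_d\Gamma^{-1}=F_d,\quad F_{-1}\subset\Psi_-\subset F_{k-1}.
\label{filt}
\end{equation}
The first and last properties are immediate. For the second, $[\pi_a,\cdot\,\}$ removes a factor $\zeta^a$, while $[\zeta^a\partial,P\}=\zeta^aP'+[\zeta^a,P\}\partial$ and $[\zeta^a,\cdot\,\}$ removes a factor $\pi_a$. The third follows from the second, because $\Gamma^{-1}=\zeta^1+\pi_1\partial^{-1}\in F_0$.

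Let $\cY$ be spanned by the terms with $-|J|\le j\le-1$. Then $\Psi_-=\cY\oplus F_{-1}$, and an element of $\cY$ has $k\,2^{2k-1}r^2$ scalar coefficients. Solving order by order in $\partial^{-1}$ gives two unique decompositions, both by differential polynomial formulae:
\begin{itemize}
\item every even $W\in1+\Psi_-$ is $W=Yh$, with $Y\in1+\cY$ and $h\in1+F_{-1}$;
\item given $Y\in1+\cY$, every $P\in\Psi_-$ is $P=\pr_Y(P)+Y\eta$, with $\pr_Y(P)\in\cY$ and $\eta\in F_{-1}$.
\end{itemize}

Our superfields are the coefficients of three even operators $Y,\hat Y\in1+\cY$ and $g\in1+F_{-1}$. For an integer $m$ define
\begin{equation}
\cL=Y\,g\,\Gamma^m\,\hat Y^{-1},\qquad
L=\partial-D_0\bigl((\Db^0\cL)\,\cL^{-1}\bigr),\qquad
\hat L=\cL^{-1}L\,\cL ,
\label{lax}
\end{equation}
and impose
\begin{equation}
D_0Y=0,\qquad \Db^0\hat Y=0,\qquad \cL_-=0 .
\label{c0}
\end{equation}
The remaining constraints and the flows have a common form,
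\begin{equation}
\delta Y=-\pr_Y(P_-Y),\qquad
\delta\hat Y=-\pr_{\hat Y}(\hat P_-\hat Y),\qquad
\delta\cL=P_+\cL-\cL\hat P_+ .
\label{master}
\end{equation}
Write $\hat X=\Gamma^{-m}X\Gamma^m$, and let $\epsilon$ be an odd constant. The constraints are (\ref{master}) with
\begin{equation}
(\delta,X)=(\epsilon D_a,\epsilon q_a)\ \mbox{or}\ (\epsilon\Db^a,\epsilon\bar q^{\,a}),\quad
P=YXY^{-1},\quad \hat P=\hat Y\hat X\hat Y^{-1},
\label{c1}
\end{equation}
for $a=1,\dots,k$. The flows are (\ref{master}) with
\begin{equation}
\delta=\partial_l\equiv\partial/\partial t_l,\qquad P=L^l,\qquad \hat P=\hat L^l,\qquad l\ge1 .
\label{flows}
\end{equation}
Let $\sres P$ be the supertrace of the coefficient of $\partial^{-1}$ in $P$, and put $\Str P=\int dz\,\sres P$.

\begin{theorem}
Let $N=2k+2$ and $m\ge N-3$.

(a) The constraints (\ref{c0}), (\ref{c1}) are off-shell, with $m\,2^{N-1}r^2$ component fields.

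(b) The flows (\ref{flows}) are local. They commute with each other and with all $N$ covariant derivatives, $\partial_1=\partial$, and
\begin{equation}
\partial_lL=[(L^l)_+,L].
\label{laxeq}
\end{equation}

(c) The flows are linearly independent. The local functionals $H_l=\Str L^l$ are conserved and invariant under all $N$ supersymmetries, and those with $2l\ge m+2$ are linearly independent.
\end{theorem}

The \emph{proof} takes five steps.

First, we realize (\ref{alg}) on infinitely many fields. Let $W,\hat W\in1+\Psi_-$ be generic even operators with $D_0W=0$ and $\Db^0\hat W=0$. That is, let $\cR$ be the free differential superalgebra generated by the coefficients of $W,\Db^0W,\hat W,D_0\hat W$. For an even operator $X$ with constant coefficients put
\begin{equation}
\delta_XW=-(WXW^{-1})_-W,\qquad
\delta_X\hat W=-(\hat W\hat X\hat W^{-1})_-\hat W .
\label{sato}
\end{equation}
The right-hand sides have the same chiralities as $W$ and $\hat W$. Hence $\delta_X$ extends to a derivation of $\cR$ that commutes with $\partial,D_0,\Db^0$. With $P_i=WX_iW^{-1}$ one has $\delta_{X_1}P_2=-[P_{1-},P_2]$, and so
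\[
[\delta_{X_1},\delta_{X_2}]W
=\bigl([P_{1-},P_2]+[P_1,P_{2-}]-[P_{1-},P_{2-}]\bigr)_-W=[P_1,P_2]_-W .
\]
The same holds for $\hat W$. Thus $[\delta_{X_1},\delta_{X_2}]=-\delta_{[X_1,X_2]}$. Also $\delta_\partial=\partial$, since $(W\partial W^{-1})_+=\partial$. Define
\[
\epsilon D_a=\delta_{\epsilon q_a},\qquad \epsilon\Db^a=\delta_{\epsilon\bar q^{\,a}},\qquad \partial_l=\delta_{\partial^l}.
\]
Then (\ref{alg}) holds on $\cR$, and the $\partial_l$ commute with each other and with all covariant derivatives.

Second, we find a subalgebra stable under these derivations. Factor $W=Yh$ and $\hat W=\hat Y\hat h$, and set $g=h\,\Gamma^m\hat h^{-1}\Gamma^{-m}$. By (\ref{filt}), $g\in1+F_{-1}$. Let $\cB\subset\cR$ be generated under $\partial,D_0,\Db^0$ by the coefficients of $Y,\hat Y,g$. We have $D_0Y=\Db^0\hat Y=0$ and
\[
\cL=W\Gamma^m\hat W^{-1},\qquad (\Db^0\cL)\cL^{-1}=(\Db^0W)W^{-1}.
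\]
Applying $D_0$ to the last expression gives $W'W^{-1}$. Therefore $W\partial W^{-1}=L$ and $\hat W\partial\hat W^{-1}=\hat L$, and by (\ref{lax}) these operators have coefficients in $\cB$. Equations (\ref{sato}) give
\[
\delta_XY+Y(\delta_Xh)h^{-1}=-(WXW^{-1})_-Y ,
\]
\[
\delta_X\cL=(WXW^{-1})_+\cL-\cL(\hat W\hat X\hat W^{-1})_+ .
\]
Since $(\delta_Xh)h^{-1}\in F_{-1}$, and likewise for $\hat h$, we obtain (\ref{master}) with $P=WXW^{-1}$ and $\hat P=\hat W\hat X\hat W^{-1}$. For $X=\partial^l$ this is (\ref{flows}), and (\ref{laxeq}) follows from (\ref{sato}). For $X=\epsilon q$ we have
\[
WXW^{-1}=YXY^{-1}+Y\eta Y^{-1},\qquad \eta=-[X,h]h^{-1}\in F_{-1},
\]
by (\ref{filt}). The term $Y\eta Y^{-1}$ contributes neither to $P_+$ nor to $\pr_Y(P_-Y)$. The same applies to $\hat P$, because the map $X\mapsto\hat X$ exchanges $\epsilon q_1$ and $\epsilon\bar q^{\,1}$ for odd $m$ and otherwise fixes each $\epsilon q$. This gives (\ref{c1}). As $g=Y^{-1}\cL\hat Y\Gamma^{-m}$, the algebra $\cB$ is stable under all covariant derivatives and flows.

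Third, $\cB$ is free. Let $\eta$ and $\tilde\eta$ be the parts of $h$ and $\Gamma^m\hat h\Gamma^{-m}$ that are linear in the fields. At the linear level, the coefficients of $Y$ and $\eta$ are those of $W$. The coefficients of $\hat Y$ and $\tilde\eta$ come from those of $\hat W$ by an invertible linear differential substitution. The linear parts of $g,\Db^0g,D_0g,D_0\Db^0g$ are
\[
\eta-\tilde\eta,\qquad \Db^0\eta,\qquad -D_0\tilde\eta,\qquad \eta' .
\]
So the coefficients of these four operators and of $Y,\Db^0Y,\hat Y,D_0\hat Y$, with all their $z$-derivatives, have linearly independent linear parts. They are therefore algebraically independent. With respect to $D_0,\Db^0$, the algebra $\cB$ is thus freely generated by a chiral $Y$, an antichiral $\hat Y$ and an unconstrained $g$.

Fourth, we impose $\cL_-=0$. Let ${\cal I}\subset\cB$ be the ideal generated by the coefficients of $\cL_-$ and their $\partial,D_0,\Db^0$ derivatives. By (\ref{master}),
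\[
\delta\cL_-=(P_+\cL_--\cL_-\hat P_+)_- .
\]
Hence all our derivations descend to $\cA=\cB/{\cal I}$. It remains to show that $\cA$ is free and to count its generators.

The map $\gamma\mapsto(\gamma\Gamma^m)_-$ from $F_{-1}$ to $\Psi_-$ acts on coefficients by a numerical matrix. We claim that it is onto. Take $m=2k-1$, let $T=\zeta^I\pi_J$ with $1\notin I\cup J$, and let $j\ge1$. The operators
\[
T\zeta^1\partial^{1-j-k},\qquad T\pi_1\partial^{-j-k},\qquad
T\zeta^1\pi_1\partial^{-j-k},\qquad T\partial^{1-j-k}
\]
lie in $F_{-1}$. Multiplied on the right by $\Gamma^{2k-1}$, they become
\[
T\zeta^1\pi_1\partial^{-j},\qquad T\pi_1\zeta^1\partial^{-j},\qquad
T\zeta^1\partial^{-j},\qquad T\pi_1\partial^{-j}+T\zeta^1\partial^{1-j}.
\]
The negative parts of these span $\Psi_-$. Larger $m$ follow from $F_{-1}\Gamma^{-1}\subset F_{-1}$.

Now give $\partial$ weight $1$, give $\pi_1,D_0,\Db^0$ weight $\frac12$, give $\zeta^1$ weight $-\frac12$, and give the other $\zeta^a,\pi_a$ weight $0$. Let $W$ and $\hat W$ have weight $0$. Then every generator has positive weight, and there are finitely many of each weight. Each coefficient of $\cL_-$ is the corresponding coefficient of $((g-1)\Gamma^m)_-$ plus a differential polynomial in $Y$, $\hat Y$ and coefficients of $g$ of lower weight. By surjectivity, the coefficients of $((g-1)\Gamma^m)_-$ are independent linear forms in those of $g$. Complete them to a basis by homogeneous linear forms $v$. By induction on the weight, the substitution $(Y,\hat Y,g)\to(Y,\hat Y,v,\cL_-)$ is invertible. So $\cA$ is freely generated by the chiral $Y$, the antichiral $\hat Y$ and the unconstrained $v$.

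On constant operators, right multiplication by $\Gamma^2=\partial$ maps $\Psi/\Psi_+$ onto itself with kernel of dimension $4^kr^2$. For $\Gamma^m$ the kernel therefore has dimension $m\,2^{2k-1}r^2$. The restriction to $F_{-1}$ is still onto, so there are $(m-k)2^{2k-1}r^2$ superfields $v$. The number of component fields is
\[
\bigl(2k+2k+4(m-k)\bigr)2^{2k-1}r^2=m\,2^{N-1}r^2 .
\]
The constraints express all covariant derivatives through these fields, and they hold in $\cA$. This proves (a) and (b).

Fifth, we prove (c). Each flow or covariant derivative acts on $L=W\partial W^{-1}$ by a commutator with an operator whose coefficients lie in $\cA$. This operator is $0$ for $D_0$, $(\Db^0\cL)\cL^{-1}$ for $\Db^0$, and $P_+$ otherwise. The $\sres$ of a commutator is the $z$-derivative of a differential polynomial (the argument in \cite{dic} applies to supermatrices). Hence $H_l$ is conserved and supersymmetric.

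To see that $H_l\ne0$, set all generators to zero except the coefficients of $\Db^0Y$, $D_0\hat Y$, $\Db^0v$ and $D_0v$. Then $G=\cL\Gamma^{-m}$ equals $1$, and
\[
L=\partial-D_0\Db^0G-\alpha\beta,\qquad \alpha=\Db^0G,\quad \beta=D_0G .
\]
Here $\alpha$ and $\beta$ are linear in the remaining fields, and $D_0\Db^0G\in\Psi_+\Gamma^{-m}$ is quadratic. For $2l\ge m+2$ the operator $(D_0\Db^0G)\partial^{l-1}$ is differential. So the quadratic part of $H_l$ is $-l\Str(\alpha\beta\,\partial^{l-1})$.

The odd operators $\alpha\in\Psi_-$ and $\beta\in\Gamma^m\Psi_-\Gamma^{-m}$ are restricted only by the condition that $\alpha\Gamma^m$ and $\beta\Gamma^m$ be differential. Let $E=\zeta^1\pi_1\cdots\zeta^k\pi_k$, and let $\psi,\chi$ be odd scalar functions. The choice $\alpha=\psi E\partial^{-1}$, $\beta=\chi E\partial^{-1}$ is allowed, because
\[
E\partial^{-1}\Gamma=E\zeta^1,\qquad
\Gamma^{-1}\chi E\zeta^1=\pi_1\partial^{-1}\chi E\zeta^1\in\Psi_- .
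\]
It gives $\Str(\alpha\beta\,\partial^{l-1})=(-1)^{k+l}\,r\int dz\,\psi\chi^{(l-2)}\ne0$.

Next, $b=(\Db^0W)W^{-1}$ obeys $\partial_lb=[(L^l)_+,b]_-$. On the same configuration the linear part of this expression is $\psi^{(l)}E\partial^{-1}$, so $\partial_l\ne0$. Different $l$ give different weights, and linear independence follows. The \emph{proof} is complete.

\medskip

Let us write some of these equations out. If $y_1$ is the coefficient of $\partial^{-1}$ in $Y$, the constraints (\ref{c1}) on $Y$ are
\begin{equation}
D_aY=[\pi_a,Y],\qquad
\Db^aY=-\pr_Y\bigl([\zeta^a\partial,Y]+[y_1,\zeta^a]\,Y\bigr).
\label{cY}
\end{equation}
The first says that the terms of $Y$ containing $\zeta$ are covariant derivatives of those without $\zeta$. For $N=6$ and $r=1$, the second gives for the coefficient $\varphi$ of $\pi_1\pi_2\partial^{-1}$
\[
\Db^1\varphi=\varphi\,D_2\varphi,\qquad \Db^2\varphi=-\varphi\,D_1\varphi .
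\]
Up to conventions, these are the nonlinear chirality conditions of \cite{ikl}. For $m=2M$ one has $\cL=\partial^M+u_1\partial^{M-1}+\dots+u_M$, and the second flow is
\begin{equation}
\partial_2\cL=\cL''+2\cL'\partial-2(D_0\Db^0u_1)\,\cL-2\,\cL\,(\Db^0D_0u_1).
\label{second}
\end{equation}
This is the $N=2$ equation of \cite{ks} with supermatrix coefficients. The operator $\cL$ has $4M\cdot4^kr^2$ component fields, exactly as many as $\cA$. The passage to $(Y,\hat Y,v)$ thus makes $2k$ further supersymmetries local without changing the number of fields.

\section{Hamiltonian structure of the KdV hierarchies in N-extended superspace}

We now drop $D_0$ and $\Db^0$, so that $N=2k$. The superfields are the coefficients of even operators $Y\in1+\cY$ and $U\in F_{n-2}$. Put
\begin{equation}
Z=\partial^n+U,\qquad K=YZY^{-1},\qquad L=K^{1/n},
\end{equation}
where the monic root is a differential polynomial in $K$. Impose $K_-=0$ and
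\begin{equation}
\delta Y=-\pr_Y(P_-Y),\qquad \delta K=[P_+,K].
\label{kdv}
\end{equation}
The pair $(\delta,P)$ is that of (\ref{c1}) for the constraints and that of (\ref{flows}) for the flows. Write $Y=1+\sum_Ay^Ae_A$, where $e_A$ runs over the constant monomials of $\cY$ multiplied by $r\times r$ matrix units, and define
\begin{equation}
p_A=\sres(e_AZY^{-1}).
\end{equation}

\begin{theorem}
Let $N=2k$ and $n\ge k+1$.

(a) The constraints are off-shell, with $(n-1)2^Nr^2$ component fields. The flows are local and commute with each other and with all $N$ covariant derivatives. They are nonzero unless $n$ divides $l$.

(b) For $n=k+1$ the fields $y^A,p_A$ freely generate $\cA$. Let
\[
\Omega(\delta_1,\delta_2)=\int dz\sum_A\bigl(\delta_2y^A\,\delta_1p_A-\delta_1y^A\,\delta_2p_A\bigr)
\]
be the canonical symplectic form. For every even variation $\delta$,
\begin{equation}
\Omega(\partial_l,\delta)=\frac{n}{n+l}\,\delta\Str L^{n+l},\qquad
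\Omega(\delta_{\epsilon q},\delta)=\delta\Str(\epsilon q\,U).
\label{ham}
\end{equation}
\end{theorem}

Thus the flows and all $N$ supersymmetries have local Hamiltonians with respect to ultralocal Poisson brackets.

To prove (a), repeat the steps of Section 2 with $W=Yh$ alone, taking $K=W\partial^nW^{-1}$. Then $U=-[\partial^n,h]h^{-1}\in F_{n-2}$ and $L=W\partial W^{-1}$. The second step gives (\ref{kdv}), so the differential algebra generated by $Y$ and $U$ is stable. The linear part of $U$ is $-n\eta'\partial^{n-1}-\binom n2\eta''\partial^{n-2}-\dots$, which is triangular in the coefficients of $\eta'$. Hence this algebra is free.

The ideal generated by $K_-$ is stable by (\ref{kdv}). Since $\Psi_-\subset F_{k-1}\subset F_{n-2}$, all coefficients of $U_-$ are among the free generators. Induction on the weight solves $K_-=0$ for them. The remaining generators are the coefficients of $Y$ and $U_+$. Their number is
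\[
2^kr^2\sum_J\bigl(|J|+(n-1-|J|)\bigr)=(n-1)4^kr^2 .
\]
For $Y=1$ and scalar differential $U$, the flows are the scalar $n$-KdV flows, which are nonzero unless $n$ divides $l$ \cite{dic}.

To prove (b), note that $\str(\zeta^I\pi_J)=0$ unless $I=J=\{1,\dots,k\}$. Therefore $\sres F_{k-2}=0$. Since $n-2=k-1$, this gives
\begin{equation}
\Str(F_{-1}F_{n-2})=0 .
\label{orth}
\end{equation}
Let $C_d$ be the span of the constant matrices with $|J|\le d$. The spaces $C_{j-1}$ and $C_{k-j}$ are orthogonal for the nondegenerate form $\str(MM')$, and they have complementary dimensions. So the monomials with $|J|\ge j$ pair perfectly with $C_{k-j}$.

Write $U_+=\sum_{j=1}^k\partial^{j-1}\circ u_j$, where $u_j$ takes values in $C_{k-j}$. If $e_A=M\partial^{-j}$, then $p_A$ equals $\str(Mu_j)$ plus a differential polynomial in $Y$ and coefficients of $U_+$ of lower weight. Hence $(Y,U_+)\to(y,p)$ is invertible.

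Put $\theta_i=Y^{-1}\delta_iY$. From $\int dz\sum_A\delta y^Ap_A=\Str(ZY^{-1}\delta Y)$ we get
\[
\Omega(\delta_1,\delta_2)=\Str\bigl(\delta_1Z\,\theta_2-\delta_2Z\,\theta_1-Z[\theta_1,\theta_2]\bigr).
\]
Let $\delta_1$ be given by (\ref{kdv}). Then $\theta_1=b-c$, where $b=Y^{-1}P_+Y$ and $c\equiv Y^{-1}PY$ modulo $F_{-1}$. It follows that $\delta_1Z=[b,Z]+[Z,\theta_1]=[c,Z]$. Substituting and using the cyclicity of $\Str$,
\begin{align*}
\Omega(\delta_1,\delta_2)&=\Str(c\,\delta_2Z)-\Str\bigl(b\,(\delta_2Z+[\theta_2,Z])\bigr)\\
&=\Str(c\,\delta_2U)-\Str(P_+\,\delta_2K).
\end{align*}
The last term vanishes, because both factors are differential. By (\ref{orth}) we may replace $c$ by $Y^{-1}PY$. This operator is $Z^{l/n}$ for a flow and $\epsilon q$ for a supersymmetry. Since $\delta\Str Z^{1+l/n}=(1+l/n)\Str(Z^{l/n}\delta Z)$, equations (\ref{ham}) follow. This completes the proof.

By (\ref{kdv}), the Hamiltonians $\Str L^{n+l}$ are conserved by all flows and supersymmetries. They are therefore in involution with each other and with the supercharges. They are nontrivial whenever $n$ does not divide $l$, since their flows are.

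\section{Nontriviality and real forms of the hierarchies}

The \emph{trivial extension} \cite{bb} of an evolution system $\dot u=f(u)$ is obtained by replacing $u$ by $u+\theta\tilde u$, with $\theta$ odd. It adds the linearized equation for fields $\tilde u$ of opposite parity. A system extended trivially in several odd directions has this form with respect to the last one.

\begin{theorem}
Let $k\ge2$. Consider the flow $\partial_2$ of Theorem 2, or of Theorem 1 with even $m$. No invertible differential polynomial substitution turns it into the trivial extension of any system.
\end{theorem}

For the \emph{proof}, take a bosonic solution that is independent of $z$ and polynomial in $t=t_2$. Perturbations proportional to $e^z$ obey two linear systems of ordinary differential equations over $\mathbb C(t)$, one bosonic and one fermionic. An invertible substitution changes them by gauge transformations over $\mathbb C(t)$.

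For a trivial extension, the linearization is block triangular, with two equal diagonal blocks of opposite parity. Its bosonic and fermionic systems then have the same composition factors. For a system with constant coefficients these factors are the equations $\dot f=\sigma f$, where $\sigma$ runs over the eigenvalues, and different $\sigma$ are inequivalent over $\mathbb C(t)$. It is therefore enough to bring our linearization to constant coefficients and find a bosonic eigenvalue that is not a fermionic one.

Let $\nu=\sum_a\zeta^a\pi_a$, a diagonal matrix with entries $\nu_i$, and let $\varepsilon$ be a generic number. The entry $(i,j)$ of an even operator is fermionic when $\nu_i-\nu_j$ is odd. Write the perturbation of this entry as $e^zf(\partial)$, denote the argument of $f$ by $\mu$, and put $\lambda=\mu+1$.

\emph{The KdV family.} Start from $Y=1$ and $U=\varepsilon\nu\in F_{n-2}$. Since $n\ge3$, $(L^2)_+=\partial^2$ and $K$ is stationary. The equation for $Y$ is triangular in powers of $\partial^{-1}$, so the solution is polynomial in $t$.

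The linear map from perturbations of the generators to $\delta K$ is a square matrix. At $\varepsilon=0$ it is $\delta K=\delta U-[\partial^n,\delta Y]$. This is injective, because $[\partial^n,\delta Y]\notin F_{n-2}$ when $\delta Y\ne0$. So for generic $\varepsilon$ it is invertible over $\mathbb C(t)$.

On the entry $(i,j)$ of $\delta K$, the linearized flow is multiplication by $\lambda^2-\mu^2=2\mu+1$ modulo the polynomial
\[
\lambda^n-\mu^n+\varepsilon(\nu_i-\nu_j).
\]
Its eigenvalues are the values of $2\mu+1$ at the roots. A diagonal entry shares no root with a fermionic entry, as required.

\emph{The Toda family}, $m=2M$, $M\ge k$. Start from $Y=\hat Y=g=1$ and $D_0\Db^0g=-\varepsilon\nu\partial^{-2}$, with the other components zero. Then $\cL=\partial^M$ and $L=\hat L=\partial+\varepsilon\nu\partial^{-2}$ are stationary by (\ref{second}), and the solution is again polynomial in $t$.

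The linear map from perturbations of the generators to those of $\cL$, $\Db^0\cL$, $D_0\cL$, $D_0\Db^0\cL$ is square. At $\varepsilon=0$ it is injective. Indeed, $\cY\cap F_{-1}=0$, so $\delta(D_0\Db^0\cL)=0$ forces $\delta Y=\delta(D_0\Db^0g)=0$. The other three components then force the remaining perturbations to vanish in the same way.

On the perturbations of $\Db^0\cL$ and $D_0\cL$, the flow is multiplication by $2\mu+1$ modulo $\mu^M$ and $\lambda^M$, respectively. The operators $\cL$ and $L\cL$ obey the same equation (\ref{master}), and to first order $L\cL=\partial\circ\cL-D_0\Db^0\cL$. Their perturbations form a pair $(f,\tilde f)$ in which $f$ and $\tilde f-\lambda f$ have degree less than $M$. Such pairs represent the quotient of $\mathbb C[\mu]^2$ by the submodule generated by
\[
\mu^M\bigl(1,\ \mu+\varepsilon\nu_j\mu^{-2}\bigr),\qquad
\lambda^M\bigl(1,\ \lambda+\varepsilon\nu_i\lambda^{-2}\bigr),
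\]
and the flow is multiplication by $2\mu+1$ on this quotient. The relevant values of $\mu$ are the zeros of the determinant
\[
(\lambda\mu)^{M-2}\bigl(\lambda^2\mu^2+\varepsilon\nu_i\mu^2-\varepsilon\nu_j\lambda^2\bigr).
\]
A bosonic entry with $\nu_i=\nu_j=1$ has zeros satisfying $\lambda^2\mu^2=\varepsilon(2\mu+1)\ne0$. If one of them also belonged to a fermionic entry $(i,j)$, it would satisfy $(\nu_i-1)\mu^2=(\nu_j-1)\lambda^2$. This is a nontrivial equation independent of $\varepsilon$, so it can happen only for finitely many $\varepsilon$. This completes the proof.

\medskip

All our hierarchies have real coefficients. In the resulting real form the operators $D_a\pm\Db^a$ square to $\pm\partial$, so the supersymmetry is twisted. The operators $D_a+\Db^a$ generate an ordinary real supersymmetry of half the size.

In the KdV family, conjugation by $GL(k,\mathbb R)$ acting on the $\zeta^a$ preserves $F_d$, $\cY$, $\Psi_\pm$ and the supertrace. It therefore preserves the flows and $\Omega$, and its subgroup $O(k)$ rotates the $D_a+\Db^a$ as a vector. Since $k$ is arbitrary, every $N$, even or odd, admits a real local Hamiltonian hierarchy with untwisted $N$-extended supersymmetry and unbroken $O(N)$ symmetry.

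\section{The Toda chain hierarchies in N=4 superspace}

Take $k=m=1$ in Theorem 1. In the notation of \cite{ds},
\[
{\cal D}_-=D_0,\quad \overline{\cal D}^-=\Db^0,\quad
{\cal D}_+=D_1,\quad \overline{\cal D}^+=\Db^1,\quad D_+=D_1+\Db^1 .
\]
There are no superfields $v$. Equations (\ref{c0}), (\ref{cY}) and their analogues for $\hat Y$ give
\[
Y=1+(\omega+\zeta D_1\omega)\pi\partial^{-1},\qquad
\hat Y=1+(\hat\omega+\zeta\Db^1\hat\omega)\pi\partial^{-1},
\]
where $\omega$ and $\hat\omega$ are odd $r\times r$ superfields with
\begin{equation}
D_0\omega=0,\quad \Db^1\omega=-\omega^2,\qquad
\Db^0\hat\omega=0,\quad D_1\hat\omega=-\hat\omega^2 .
\label{n4}
\end{equation}

The map $f\mapsto f+\zeta D_+f$, $D_+\mapsto\Gamma$ embeds the pseudo-differential operators in $D_+$ into $\Psi$. Every element of $\Psi$ is uniquely $\sum_j(f_j+\zeta\tilde f_j)\Gamma^j$, and it lies in $\Psi_+$ exactly when only $j\ge0$ occur. The operator $Q=\pi-\zeta\partial$ anticommutes with $\Gamma$. It follows that the image of the embedding consists of the operators $P$ with $D_+P=[Q,P\}$.

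By (\ref{sato}), $D_+W=[Q,W]-(\omega+\zeta D_1\omega)W$. The matrix $\phi=1-\zeta\omega$ satisfies
\[
D_+\phi-[Q,\phi]=\omega+\zeta D_+\omega=\phi\,(\omega+\zeta D_1\omega).
\]
Hence $S=\phi W$ lies in the image, and $S=1+\omega D_+^{-1}+\dots$. In the same way $\hat S=\hat\phi\hat W=1+\hat\omega D_+^{-1}+\dots$, with $\hat\phi=1-\zeta\hat\omega$. The operator
\[
(\partial_lS)S^{-1}+S\partial^lS^{-1}=(\partial_l\phi)\phi^{-1}+\phi(L^l)_+\phi^{-1}
\]
is differential. So $\partial_lS=-(S\partial^lS^{-1})_{<0}S$, and likewise for $\hat S$.

After the reduction, $\mathbb L=SD_+\hat S^{-1}=\phi\cL\hat\phi^{-1}$ is differential. Therefore
\begin{equation}
\mathbb L=D_++\omega+\hat\omega,\qquad
\partial_l\mathbb L=(\Lambda^l)_{\ge0}\,\mathbb L-\mathbb L\,(\mathbb L^{-1}\Lambda^l\mathbb L)_{\ge0},
\label{dsflows}
\end{equation}
where $\Lambda=S\partial S^{-1}=-\{{\cal D}_-,\mathbb L\overline{\cal D}^-\mathbb L^{-1}\}$.

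For $r=1$ the constraints (\ref{n4}) are linear. Equations (\ref{dsflows}) are then the flows of \cite[Section 2]{ds} in their second presentation, with $\Lambda=L_1^2$, $\overline{\cal J}=\overline{\cal D}^-\omega$ and ${\cal J}={\cal D}_-\hat\omega$. The pair $(\omega,-\hat\omega)$ is the local basis $(\Xi,\overline\Xi)$ of that paper. For $m>1$ the same transformation gives $\mathbb L=D_+^m+\dots$, which is the higher-order generalization suggested there.

For $m=1$ and any $r$, put
\[
A=\omega+\hat\omega,\quad p=\Db^0\omega,\quad \hat p=D_0\hat\omega,\quad
\Phi=D_+A+A^2,\quad \nabla f=D_+f+[A,f].
\]
Then
\[
\Lambda=\partial-\omega'\mathbb L^{-1}-p\,\mathbb L^{-1}\hat p\,\mathbb L^{-1},\qquad
\mathbb L^{-1}\Lambda\mathbb L=\partial+\mathbb L^{-1}\hat\omega'-\mathbb L^{-1}p\,\mathbb L^{-1}\hat p .
\]
The coefficients of $D_+^{-1}$ in the squares of these operators give the matrix $N=4$ second flow,
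\begin{equation}
\partial_2\omega=\omega''-2\omega'\Phi+2p\,\nabla\hat p,\qquad
\partial_2\hat\omega=-\hat\omega''-2\Phi\,\hat\omega'+2(\nabla p)\,\hat p .
\end{equation}

\section{Conclusion}

The $N=4$ Toda chain (KdV) hierarchy is the first member of the family (\ref{lax})--(\ref{flows}). This family has a Lax pair, off-shell constraints, local flows and infinitely many local supersymmetric conservation laws for every even $N\ge4$. The KdV family (\ref{kdv}) also has, for $n=N/2+1$, the local Hamiltonian structure (\ref{ham}).

The order of the operators grows linearly with $N$, and we do not claim that the bounds $m\ge N-3$ and $n\ge N/2+1$ are optimal. We have not constructed Poisson brackets or discrete Darboux symmetries for the new members of the Toda family. The brackets of Section 3 are not superconformal, which is why the absence of central extensions for $N>4$ is no obstacle. For the same reason, they do not settle the problem of a KdV hierarchy based on the large $N=4$ superconformal algebra.

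\begin{thebibliography}{99}

\bibitem{di} F. Delduc and E. Ivanov, {\it $N=4$ super KdV equation}, Phys. Lett. {\bf B309} (1993) 312, hep-th/9301024.

\bibitem{ds} F. Delduc and A.S. Sorin, {\it Lax pair formulation of the $N=4$ Toda chain (KdV) hierarchy in $N=4$ superspace}, nlin/0203006.

\bibitem{gr} V.V. Gribanov, {\it Generalized $N=4$ supersymmetric Toda lattice hierarchy and $N=4$ superintegrable mapping}, nlin/0612064.

\bibitem{crt} H.L. Carrion, M. Rojas and F. Toppan, {\it Division algebras and extended $N=2,4,8$ superKdVs}, nlin/0109002.

\bibitem{gat} S.J. Gates, Jr. and L. Rana, {\it A proposal for $\aleph_0$ extended supersymmetry in integrable systems}, hep-th/9510152.

\bibitem{mm} J.O. Madsen and J.L. Miramontes, {\it Non-local conservation laws and flow equations for supersymmetric integrable hierarchies}, Commun. Math. Phys. {\bf 217} (2001) 249, hep-th/9905103.

\bibitem{anp} H. Aratyn, J.F. Gomes, E. Nissimov, S. Pacheva and A.H. Zimerman, {\it Symmetry flows, conservation laws and dressing approach to the integrable models}, nlin/0012042.

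\bibitem{ds2} F. Delduc and A.S. Sorin, {\it Recursion operators of the $N=2$ supersymmetric unconstrained matrix GNLS hierarchies}, nlin/0206037.

\bibitem{bb} K. Becker and M. Becker, {\it Nonperturbative solution of the super-Virasoro constraints}, Mod. Phys. Lett. {\bf A8} (1993) 1205.

\bibitem{ks} S. Krivonos and A. Sorin, {\it Extended $N=2$ supersymmetric matrix $(1,s)$-KdV hierarchies}, Phys. Lett. {\bf A251} (1999) 109, solv-int/9712002.

\bibitem{dg} F. Delduc and L. Gallot, {\it A note on the third family of $N=2$ supersymmetric KdV hierarchies}, solv-int/9901011.

\bibitem{ff} B. Feigin and E. Frenkel, {\it Kac--Moody groups and integrability of soliton equations}, Invent. Math. {\bf 120} (1995) 379.

\bibitem{dic} L.A. Dickey, {\it Soliton equations and Hamiltonian systems}, World Scientific, 1991.

\bibitem{ikl} E. Ivanov, S. Krivonos and O. Lechtenfeld, {\it $N=4$, $d=1$ supermultiplets from nonlinear realizations of $D(2,1;\alpha)$}, hep-th/0310299.

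\end{thebibliography}
\end{document}
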